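\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lem}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[teor]{Remark}

\title[The Calabi problem on quaternionic K\"ahler manifolds]{The Calabi problem on quaternionic K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Calabi problem for Alesker's Monge--Amp\`ere operator on quaternionic K\"ahler manifolds of non-zero scalar curvature, and for its octonionic counterpart on manifolds modelled on the Cayley planes. In negative curvature we prove an Aubin--Yau theorem on all complete manifolds with bounded curvature. In positive curvature we prove a Calabi--Yau theorem, solve the equation for every subcritical exponent, and classify the solutions of the critical Yamabe-type equation, which gives a sharp Sobolev inequality.
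\end{abstract}

\maketitle

\section{Introduction}
In \cite{Ale12} Alesker used an operator of Baston \cite{Bas92} to define a Monge--Amp\`ere operator on every quaternionic manifold, and singled out quaternionic K\"ahler manifolds as a case not covered by the hypercomplex theory. This paper is about the Calabi problem for that operator.

Throughout, $(M,g)$ is a complete connected Riemannian manifold of dimension $dn$, $\epsilon=\pm1$, and one of the following holds:
\begin{itemize}
\item[(H)] $d=4$, $n\geq2$, and $g$ is quaternionic K\"ahler with scalar curvature $16\epsilon n(n+2)$;
\item[(O)] $d=8$, $n=2$, and $g$ is locally isometric to the Cayley projective plane ($\epsilon=1$) or hyperbolic plane ($\epsilon=-1$), with sectional curvatures between $\epsilon$ and $4\epsilon$.
\end{itemize}
We set $\F=\mathbb H$ or $\mathbb O$ accordingly. Every unit tangent vector $e$ lies in a unique $\F$-line $\ell(e)$, of real dimension $d$. For a function $v$, let $\B v$ be the symmetric tensor with
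\begin{equation}\label{Baston}
\B v(e,e)=v-\epsilon\kappa\,\tr_{\ell(e)}\nabla^2v\,,\qquad \kappa:=\frac1{d(d-2)}\,.
\end{equation}
Its eigenvalues come in $n$ groups of $d$ equal ones, and $\det\B v$ denotes the product of one eigenvalue from each group. In case (H), once the line bundle of \cite{Ale12} is trivialized by the Riemannian volume, $\B$ is a constant multiple of Baston's operator and $\det \B v$ is a multiple of Alesker's Monge--Amp\`ere operator. The proofs use only \eqref{Baston}.

Let $C_b^\infty(M)$ be the space of functions that are bounded together with all their covariant derivatives. We call $v\in C^\infty_b(M)$ \emph{admissible} if $v\geq c$ and $\B v\geq c\,g$ for some $c>0$. Given a positive function $f$ and $p\in\mathbb R$, we look for admissible solutions of
\begin{equation}\label{CY}
\det \B v=f\,v^p\,.
\end{equation}
Two exponents stand out. For $p=0$ one prescribes the Monge--Amp\`ere measure. For
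\[
p=p_*:=\frac{dn+2}{d-2}
\]
one prescribes the \emph{curvature} $\Rc(v):=v^{-p_*}\det\B v$. The name comes from the formal case $n=1$, where $\B$ is a multiple of the conformal Laplacian and $\Rc(v)$ is a multiple of the scalar curvature of $v^{4/(d-2)}g$.

The existence theory available so far concerns hypercomplex or flat structures. The equation of Alesker and Verbitsky \cite{AV10} was solved on flat hyperk\"ahler manifolds in \cite{Ale13}, on all compact hyperk\"ahler manifolds by Dinew and Sroka \cite{DS23}, and on compact locally conformally hyperk\"ahler manifolds by Gentili and Vezzoni \cite{GV26}. See \cite{GTV26} for weak solutions and \cite{MZ26,MWZ26} for flat Dirichlet problems. The octonionic Calabi--Yau theorem of Alesker and Gordon \cite{AG22} applies to flat $\mathrm{Spin}(9)$-manifolds. Wang \cite{Wan22} studied the operator on locally projectively flat manifolds, including quaternionic hyperbolic ones. To our knowledge the solvability of \eqref{CY} in non-zero scalar curvature has remained open, apart from the case noted after Theorem \ref{main3}.

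\medskip
Our main result is the following.

\begin{teor}\label{main1}
Assume that $g$ has bounded curvature and that $\epsilon(n-p)>0$. Then for every positive $f$ with $\log f\in C_b^\infty(M)$, equation \eqref{CY} has a unique admissible solution.
\end{teor}

For $\epsilon=1$ the manifold is compact, and the case $p=0$ is the analogue of Yau's theorem \cite{Yau78}. For $\epsilon=-1$ the theorem covers $p=p_*$, so every such $f$ is the curvature of exactly one admissible function. This is the analogue of the theorems of Aubin--Yau and Cheng--Yau \cite{CY80}. It applies to all compact quaternionic K\"ahler manifolds of negative scalar curvature, to the homogeneous and the locally symmetric ones, and to the asymptotically hyperbolic metrics of Biquard \cite{Biq00}.

\medskip
When $\epsilon=1$ the critical exponent leads to a Yamabe problem, whose solutions we determine. Put $q:=p_*+1=\frac{d(n+1)}{d-2}$ and normalize the Riemannian measure to have mass one.

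\begin{teor}\label{main2}
Let $\epsilon=1$. Every admissible $v$ satisfies
\begin{equation}\label{Sobolev}
\int_M v\det\B v\ \geq\ \|v\|_{L^q}^{n+1}\,,
\end{equation}
and the following conditions are equivalent:
\begin{enumerate}
\item[1.] equality holds in \eqref{Sobolev};
\item[2.] $\Rc(v)$ is constant;
\item[3.] either $v$ is constant, or $M=\F P^n$ and $v^{-2/(d-2)}$ is the sum of a constant and a first eigenfunction of the Laplacian.
\end{enumerate}
Moreover, if $p<p_*$, all admissible solutions of $\det\B v=v^p$ are constant.
\end{teor}

Inequality \eqref{Sobolev} lets us go beyond the range of Theorem \ref{main1}.

\begin{teor}\label{main3}
Let $\epsilon=1$ and $p<p_*$. For every smooth $f>0$ there are an admissible $v$ and a constant $c>0$ with $\det\B v=cfv^p$, and one can take $c=1$ if $p\neq n$. On $\F P^n$ this fails for $p=p_*$.
\end{teor}

For $d=4$ and $p=n$, Theorem \ref{main3} can also be deduced from \cite[Theorem 1.1]{GV26}, applied to invariant data on the product of a circle with the $3$-Sasakian bundle over $M$. We claim no novelty for that case. According to the recent preprint \cite{OAI26}, positive quaternionic K\"ahler manifolds are symmetric spaces; we do not use this.

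\medskip
The proofs are organized as follows. The heart of Theorem \ref{main1} is a bound for the trace $\tau$ of $\B v$, and here we adapt the method of Gentili and Vezzoni \cite{GV26}. They take the trace in a metric whose hyperk\"ahler curvature cancels, control the gradient terms by a third order inequality going back to Alesker \cite{Ale13}, and divide the trace by a translate of the unknown. In their setting the remaining curvature term has a favourable sign. For $\epsilon=-1$ it has the wrong sign and is of top order. The new observation is that it is compensated exactly: to top order, $\tau^{1-2/d}$ is a subsolution of the same linear equation that $v$ solves. The test function
\[
Q=\frac{\tau^{1-2/d}}{v-\delta}\,,\qquad 0<\delta<\inf v\,,
\]
then gives a strict gain. There is no slack in the constants (Remark \ref{sharp}).

The classification in Theorem \ref{main2} follows the scheme of Obata \cite{Oba71}, with a divergence-free cofactor tensor as in Viaclovsky's work \cite{Via00}. To pass from the classification to \eqref{Sobolev}, we apply Theorem \ref{main1} repeatedly, in the manner of the Ricci iteration \cite{Rub08} and of inverse iteration \cite{AK20}. Theorem \ref{main3} combines this iteration with a De Giorgi argument of the kind used in \cite{WWZ21,GPT23}, and with an identity of Kazdan--Warner type \cite{KW75}.

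\bigskip
\noindent{\bf Notation.} Bilinear forms are identified with endomorphisms through $g$, and $\{e_i\}$ is an orthonormal frame. We write $\tr$ for the real trace, $\Tr:=\frac1d\tr$, $\Delta:=\tr\nabla^2$, $R(X,Y):=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $m:=(d-2)/2$.

\section{Preliminaries}\label{preliminaries}

In case (H) let $J_0=\mathrm{Id}$ and let $J_1,J_2,J_3$ be a local quaternionic frame. The line through $X$ is spanned by the vectors $J_\alpha X$, and we denote by $\A$ the bundle of symmetric endomorphisms commuting with the $J_\alpha$. In case (O) the holonomy lies in $\mathrm{Spin}(9)$, and $\A$ is the bundle locally spanned by $\mathrm{Id}$ and nine anticommuting symmetric involutions $I_j$. The lines are then the $(+1)$-eigenspaces of $\sum a_jI_j$ with $|a|=1$ (see \cite{Ale08,Bes78}). Let $P_\ell$ be the orthogonal projection onto a line $\ell$. In both cases $\A$ is parallel, and:
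\begin{itemize}
\item[(A1)] $\A$ contains every $P_\ell$, and every $A\in\A$ has the form $\sum_{a=1}^n\lambda_aP_{\ell_a}$ with mutually orthogonal lines $\ell_a$;
\item[(A2)] $P_\ell AP_\ell=\Tr(AP_\ell)\,P_\ell$ for every $A\in\A$ and every line $\ell$.
\end{itemize}
By (A1), $\A$ is closed under squares and inverses, hence also under the products $AA'+A'A$ and $AA'A$. We set $\det A:=\prod_a\lambda_a$.

Let $\Pi$ be $d$ times the orthogonal projection of symmetric endomorphisms onto $\A$. By (A2), $(\Pi E)(e,e)=\tr_{\ell(e)}E$ for unit $e$. Thus $\Pi$ preserves inequalities and
\[
\B v=v\,g-\epsilon\kappa\,\Pi(\nabla^2v)\in\A\,.
\]
Also $\Pi(\xi\otimes\xi)=|\xi|^2P_{\ell(\xi)}$, because both sides have the same scalar product with each $A\in\A$. Hence, for $A\in \A$,
\begin{equation}\label{algebra}
\Tr(A\,\Pi E)=\tr(AE)\,,\qquad \Pi(\xi\otimes\xi)\,A\xi=\langle A\xi,\xi\rangle\,\xi\,.
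\end{equation}

The curvature decomposes as $R=\epsilon R_0+W$, where $R_0$ is the curvature tensor of $\F P^n$. In case (O) we have $W=0$. In case (H), $W$ is an algebraic curvature tensor such that each $W(X,Y)$ commutes with the $J_\alpha$ \cite{Alk68}. Consider the self-adjoint operator on symmetric tensors
\[
\mathring R(E)(X,Y):=\sum_i\langle R(e_i,X)Y,Ee_i\rangle\,.
\]

\begin{lem}\label{curv}
For every $A\in\A$ we have
\begin{equation}\label{Rring}
\mathring R(A)=\epsilon\big(d\,\Tr A\;g+(3d-4)A\big)\,.
\end{equation}
In particular $\mathrm{Ric}=\epsilon(dn+3d-4)g$. In case (H), $\sum_\beta W(e_\beta,J_\alpha e_\beta)=0$ for $\alpha=1,2,3$ and every orthonormal basis $\{e_\beta\}$ of a line.
\end{lem}
\begin{proof}
By pair symmetry, $W(J_2X,J_2Y)=W(X,Y)$. The sum $\sum_\beta W(e_\beta,J_1e_\beta)$ does not depend on the basis, yet it changes sign when $e_\beta$ is replaced by $J_2e_\beta$. So it vanishes, and the same holds for $J_2$ and $J_3$. The first Bianchi identity gives
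\[
2\sum_\beta\langle W(X,e_\beta)e_\beta,Y\rangle=-\sum_\beta\langle W(e_\beta,J_1e_\beta)X,J_1Y\rangle=0\,,
\]
so $W$ does not contribute to $\mathring R(P_\ell)$. For a unit vector $e\in\ell$, the operator $R_0(\cdot,e)e$ equals $4$ on $\ell\cap e^\perp$ and $1$ on $\ell^\perp$. Summing over a basis of $\ell$ gives $4(d-1)$ on $\ell$ and $d$ on $\ell^\perp$. This is \eqref{Rring} for $A=P_\ell$, and (A1) concludes.
\end{proof}

The next identity plays the role of the closedness of a K\"ahler form.

\begin{lem}\label{Codazzi}
Let $v$ be any smooth function and $h=\B v$. For $A\in\A_x$ and $X\in T_xM$,
\begin{equation}\label{cod}
\sum_i(\nabla_{e_i}h)(Ae_i,X)=\Tr(A\,\nabla_Xh)\,.
\end{equation}
Consequently, where $h>0$, the tensor $h^\#:=(\det h)\,h^{-1}$ is divergence free.
\end{lem}
\begin{proof}
We may take $A=P_\ell$. Let $\{e_\beta\}$ be an orthonormal basis of $\ell$, let $T=\nabla^3v$ and $T_Y=\nabla_Y\nabla^2v$. The difference of the two sides of \eqref{cod} is
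\begin{equation}\label{defect}
\langle P_\ell\nabla v-\nabla v,X\rangle-\epsilon\kappa\,\Xi(T)\,,\qquad
\Xi(T):=\sum_\beta(\Pi T_{e_\beta})(e_\beta,X)-\tr_\ell T_X\,.
\end{equation}
By \eqref{algebra} the linear map $\Xi$ vanishes on every cube $\xi\otimes\xi\otimes\xi$, hence on all totally symmetric tensors. By the Ricci identity, $\Xi(T)$ is therefore a universal bilinear expression in $R$ and $\nabla v$. In case (H) we have $\Pi E=\sum_{\alpha=0}^3E(J_\alpha\cdot,J_\alpha\cdot)$, and this expression is
\[
\Xi(T)=\mathring R(P_\ell)(X,\nabla v)+\frac12\sum_{\alpha=1}^3\sum_\beta\langle R(e_\beta,J_\alpha e_\beta)\nabla v,J_\alpha X\rangle\,.
\]
By Lemma \ref{curv} it does not involve $W$. So in all cases \eqref{defect} is the same function of $(\nabla v,\ell,X)$ as on $\F P^n$, and it suffices to work at one point of $\F P^n$.

In the affine chart $\F^n$, with Euclidean metric $g_0$ and $\rho=1+|x|^2$, we have $g=\rho^{-1}g_0-\rho^{-2}\Pi(x\otimes x)$. The affine lines close up to totally geodesic $d$-spheres of curvature $4$ (see \cite{Bes78,HSV09} for $\F=\mathbb O$). On each of them $g$ is a constant multiple of $\rho^{-2}g_0$, and \eqref{Baston} is $\kappa$ times the conformal Laplacian of the sphere applied to $v$. Conformal covariance gives
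\begin{equation}\label{chart}
\B v=-\kappa\,\rho^{m}\,\Pi\big(D^2(\rho^{-m}v)\big)\,,
\end{equation}
where $D$ and $\Pi$ are Euclidean. At the origin $D\rho$ and the Christoffel symbols vanish. So the difference of the two sides of \eqref{cod} there is $-\kappa\,\Xi(D^3(\rho^{-m}v))=0$.

Finally,
\[
h\sum_i(\nabla_{e_i}h^\#)e_i=\det h\,\sum_i\Big(\Tr(h^{-1}\nabla_{e_i}h)\,e_i-(\nabla_{e_i}h)h^{-1}e_i\Big)\,,
\]
which vanishes by \eqref{cod} with $A=h^{-1}$.
\end{proof}

We end with the analytic setting. Since $g$ is Einstein, a bound on the curvature implies bounds on all its derivatives. Pulling back by exponential maps on balls of a fixed radius, we obtain uniform H\"older spaces $C_b^{k,\alpha}$ and uniform interior elliptic estimates, as in \cite{CY80}. In particular
\begin{equation}\label{interp}
\|\nabla v\|_\infty^2\leq C\,\|v\|_\infty\big(\|v\|_\infty+\|\Delta v\|_\infty\big)\,.
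\end{equation}
We also use Omori's maximum principle \cite{Omo67}: for a bounded $C^2$ function $\phi$ there are points $x_j$ with $\phi(x_j)\to\sup\phi$, $|\nabla\phi|(x_j)\to0$ and $\nabla^2\phi(x_j)\leq o(1)g$. We call $(x_j)$ an \emph{Omori sequence} for $\phi$. If $M$ is compact, a maximum point serves.

\section{Proof of Theorem \ref{main1}}

Let $v$ be admissible and $h=\B v$. Set
\begin{gather*}
F:=\det h\,,\qquad \tau:=\Tr h\,,\qquad \sigma:=\Tr h^{-1}\,,\\
L\phi:=\tr(h^{-1}\nabla^2\phi)\,,\qquad \N:=\sum_i\Tr\big((h^{-1}\nabla_{e_i}h)^2\big)\,.
\end{gather*}
Pairing $h$ with $g$ and with $h^{-1}$ and using \eqref{algebra}, we get
\begin{equation}\label{traces}
\epsilon\kappa\,\Delta v=nv-\tau\,,\qquad \epsilon\kappa\,Lv=v\sigma-n\,.
\end{equation}

\begin{lem}\label{Bochner}
We have $L\tau=\Delta\log F+\N+\epsilon d^2(\sigma\tau-n^2)$.
\end{lem}
\begin{proof}
On an Einstein manifold the Hessian intertwines $\Delta$ with the Lichnerowicz Laplacian. Here this reads
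\[
\Delta\nabla^2v=\nabla^2\Delta v+2\epsilon(dn+3d-4)\nabla^2v-2\mathring R(\nabla^2v)\,.
\]
We pair with $h^{-1}$, move $\mathring R$ onto $h^{-1}$ and apply \eqref{Rring}. With $Z:=nLv-\sigma\Delta v$ this gives
\[
\tr(h^{-1}\Delta\nabla^2v)=L\Delta v+2\epsilon d\,Z\,.
\]
Since $\Pi$ is parallel and $L\tau=nLv-\epsilon\kappa L\Delta v$,
\[
\Delta\log F+\N=\Tr(h^{-1}\Delta h)=\sigma\Delta v-\epsilon\kappa L\Delta v-2d\kappa Z=L\tau-(1+2d\kappa)Z\,.
\]
Finally $\epsilon\kappa Z=\sigma\tau-n^2$ by \eqref{traces}, and $\kappa^{-1}+2d=d^2$.
\end{proof}

For $d=4$ the next inequality is the counterpart of \cite[Proposition 3.1]{Ale13} and \cite[Proposition 3.2]{GV26}. The proof below uses only \eqref{cod}, so it covers the octonions as well.

\begin{prop}\label{Kato}
We have $\langle h^{-1}\nabla\tau,\nabla\tau\rangle\leq\frac d2\,\tau\,\N$.
\end{prop}
\begin{proof}
At a given point write $h=\sum_a\lambda_aP_a$ with $P_a=P_{\ell_a}$, and choose the frame so that each $e_i$ lies in some $\ell_a$. Define vectors $t_a$ by $\langle t_a,X\rangle=\Tr(P_a\nabla_Xh)$. Then $\nabla\tau=\sum_at_a$, and by Cauchy--Schwarz
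\begin{equation}\label{CS}
\langle h^{-1}\nabla\tau,\nabla\tau\rangle\leq\tau\sum_{a,b}\frac{|P_bt_a|^2}{\lambda_a\lambda_b}\,.
\end{equation}
Using Hilbert--Schmidt norms, put
\[
N_{ab}^c:=\sum_{e_i\in\ell_c}\|P_b(\nabla_{e_i}h)P_a\|^2=N_{ba}^c\,,\qquad\text{so that}\qquad d\,\N=\sum_{a,b,c}\frac{N^c_{ab}}{\lambda_a\lambda_b}\,.
\]
By (A2), $|P_at_a|^2=\frac1dN_{aa}^a\leq\frac12N^a_{aa}$.

Now let $b\neq a$. For $A\in\A$ we have $AP_bA\in\A$, so (A2) gives $d\,|P_bAe|^2=\|P_bAP_a\|^2$ for every unit $e\in\ell_a$. Identity \eqref{cod} says that $t_a=\sum_{e_i\in\ell_a}(\nabla_{e_i}h)e_i$. Therefore
\[
|P_bt_a|^2\leq d\sum_{e_i\in\ell_a}|P_b(\nabla_{e_i}h)e_i|^2=N^a_{ab}\,.
\]
Symmetrizing in $a$ and $b$, the sum in \eqref{CS} is at most
\[
\frac12\sum_a\frac{N^a_{aa}}{\lambda_a^2}+\frac12\sum_{a\neq b}\frac{N^a_{ab}+N^b_{ab}}{\lambda_a\lambda_b}\leq\frac d2\,\N\,.\qedhere
\]
\end{proof}

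Let $\gamma:=1-2/d$. Then
\[
L\tau^\gamma=\gamma\tau^{\gamma-1}\Big(L\tau-\frac{2}{d\,\tau}\langle h^{-1}\nabla\tau,\nabla\tau\rangle\Big)\,,\qquad \kappa\gamma d^2=1\,.
\]
Lemma \ref{Bochner} and Proposition \ref{Kato} now yield the basic inequality
\begin{equation}\label{key}
\kappa\,\frac{L\tau^\gamma}{\tau^\gamma}\ \geq\ \epsilon\Big(\sigma-\frac{n^2}\tau\Big)+\frac{\Delta\log F}{d^2\,\tau}\,.
\end{equation}
The coefficient of $\sigma$ is the same as in the identity $\kappa\,Lv/v=\epsilon(\sigma-n/v)$, which comes from \eqref{traces}.

\begin{prop}\label{apriori}
Assume that $g$ has bounded curvature, and let $v$ be admissible with $|\log v|+|\log F|\leq C_0$. Put $\Lambda:=\sup\tau$ and $\Theta:=\sup(-\Delta\log F)_+$. Then
\begin{equation}\label{trace}
\Lambda^{n/(n-1)}\leq C(1+\Theta)\,,
\end{equation}
where $C$ depends only on $C_0$, $n$ and $d$. If in addition $\Lambda+\|\nabla F\|_\infty\leq C_1$, then $C^{-1}g\leq h\leq Cg$ and $\|v\|_{C_b^{2,\alpha}}\leq C$, with $\alpha\in(0,1)$ and $C$ depending only on $C_0$, $C_1$ and $(M,g)$.
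\end{prop}
\begin{proof}
Let $\delta:=\frac12{\rm e}^{-C_0}$. Set $\omega:=v-\delta$ if $\epsilon=-1$ and $\omega:=1$ if $\epsilon=1$, and consider $Q:=\tau^\gamma/\omega$. We have
\[
\frac{LQ}Q+\frac{2\langle h^{-1}\nabla\omega,\nabla Q\rangle}{\omega\,Q}=\frac{L\tau^\gamma}{\tau^\gamma}-\frac{L\omega}\omega\,.
\]
Along an Omori sequence for $Q$ the left-hand side is at most $o(1)$, because $v$ is admissible. Moreover $\tau\geq\Lambda/C$ at all but finitely many points of the sequence.

If $\epsilon=-1$, then \eqref{key} and \eqref{traces} give, along the sequence,
\[
-\sigma-\frac\Theta{d^2\tau}\leq\frac{n-v\sigma}{v-\delta}+o(1)\,,\qquad\text{that is,}\qquad
\frac{\delta\,\sigma}{v-\delta}\leq\frac n{v-\delta}+\frac\Theta{d^2\tau}+o(1)\,.
\]
If $\epsilon=1$, then \eqref{key} gives $\sigma\leq n^2/\tau+\Theta/(d^2\tau)+o(1)$, and $\tau\geq nF^{1/n}$. In both cases $\sigma\leq C(1+\Theta/\Lambda)+o(1)$. Since $\sigma^{n-1}\geq\tau/F$, we obtain $\Lambda^{n/(n-1)}\leq C(\Lambda+\Theta)$, and \eqref{trace} follows.

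Assume now the additional bound. Then $h\leq\Lambda g$ and $\det h\geq {\rm e}^{-C_0}$, so $h$ is uniformly equivalent to $g$. By \eqref{traces}, $\Delta v$ is bounded, so $v$ is bounded in $C_b^{1,1/2}$. Let $\mathcal K$ be the set of $A\in\A$ with $\det A=1$ and $C^{-1}g\leq A\leq Cg$, where $C$ is large enough for $F^{1/n}h^{-1}$ to belong to $\mathcal K$. The arithmetic--geometric mean inequality shows that
\[
\inf_{A\in\mathcal K}\big\{v\,\Tr A-\epsilon\kappa\,\tr(A\nabla^2v)\big\}=nF^{1/n}\,.
\]
In a frame obtained by radial parallel transport, $\mathcal K$ is a fixed compact set. So $-\epsilon v$ solves a concave, uniformly elliptic Bellman equation, whose coefficients, lower order terms and right-hand side are bounded in $C^{1/2}$. Caffarelli's extension of the Evans--Krylov theorem \cite[Theorem 8.1]{CC95} gives the $C^{2,\alpha}$ bound. Compare \cite{TWWY15} for this reduction.
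\end{proof}

We can now complete the proof of the theorem. Suppose first that $v_1,v_2$ are admissible and $\det\B v_i=f_iv_i^p$. Let $t:=\sup v_1/v_2$. Along an Omori sequence for $v_1/v_2$ we have $\nabla^2v_1\leq t\nabla^2v_2+o(1)g$, and hence $\epsilon(\B v_1-t\,\B v_2)\geq-o(1)g$. Taking determinants gives $\epsilon(n-p)\log t\leq\sup|\log(f_1/f_2)|$. Exchanging $v_1$ and $v_2$, we find
\begin{equation}\label{C0}
|\log(v_1/v_2)|\leq|n-p|^{-1}\sup|\log(f_1/f_2)|\,.
\end{equation}
This proves uniqueness.

For existence, consider the equations $\det\B v=f^sv^p$ with $s\in[0,1]$. For $s=0$ the solution is $v=1$. The derivative of $v\mapsto\log\det\B v-p\log v$ in the direction $v\chi$ is
\[
-\epsilon\Big(\kappa\,v\,L\chi+2\kappa\langle h^{-1}\nabla v,\nabla\chi\rangle-\epsilon(n-p)\chi\Big)\,.
\]
The operator in brackets is uniformly elliptic and has a negative constant as its zero order coefficient. It is therefore an isomorphism $C_b^{2,\alpha}\to C_b^{0,\alpha}$. Indeed, injectivity follows from Omori's principle. Surjectivity follows by solving Dirichlet problems on an exhaustion and using the maximum principle and the Schauder estimates. The implicit function theorem and elliptic regularity show that the set of solvable $s$ is open.

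For closedness, \eqref{C0} with $v_2=f_2=1$ bounds $|\log v|$, and so also $|\log F|$ for $F=f^sv^p$. By \eqref{traces} and \eqref{interp},
\[
-\Delta\log F=-s\,\Delta\log f-p\,\frac{\Delta v}v+p\,\frac{|\nabla v|^2}{v^2}\leq C(1+\Lambda)\,.
\]
Then \eqref{trace} reads $\Lambda^{n/(n-1)}\leq C(1+\Lambda)$. Hence $\Lambda$ is bounded, and so is $\|\nabla F\|_\infty$. Proposition \ref{apriori} and the Schauder estimates bound all derivatives of $v$ uniformly in $s$, and bound $\B v$ from below. So the set of solvable $s$ is closed and contains $1$. \qed

\begin{rmk}\label{sharp}
For $\epsilon=-1$ the exponent $\gamma$ is forced from both sides. Absorbing the gradient term by Proposition \ref{Kato} requires $\gamma\geq1-2/d$. Absorbing the curvature term, for $v$ of arbitrary oscillation, requires $\kappa\gamma d^2\leq1$, that is, $\gamma\leq1-2/d$. With $\gamma=1$ the argument would work only when $\sup v<\frac d2\inf v$. For $\epsilon=1$ the curvature term has a good sign, and \eqref{trace} already follows from Lemma \ref{Bochner}.
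\end{rmk}

\begin{rmk}
We do not treat $\epsilon=-1$ with $p\leq n$. Proposition \ref{apriori} still applies there, but \eqref{C0} is lost and we have no substitute for it.
\end{rmk}

\section{Proof of Theorem \ref{main2}}

From now on $\epsilon=1$, so $M$ is compact. For a smooth function $w$ set
\[
H:=\tfrac1d\,\Pi(\nabla^2w)\in\A\,,\qquad S:=\nabla^2w-H\in\A^\perp\,,\qquad \xi:=\nabla w\,.
\]
If $w>0$ and $v=w^{-m}$, the chain rule gives
\begin{equation}\label{k}
h=\B v=w^{-d/2}\,k\,,\qquad k:=w\,g+\frac12H-\frac1{4w}\Pi(\xi\otimes\xi)\,,\qquad \Rc(v)=w\det k\,.
\end{equation}

\begin{lem}\label{Obata}
For every smooth $w$, every $A\in\A_x$ and every $X\in T_xM$,
\begin{equation}\label{divS}
\sum_i(\nabla_{e_i}S)(Ae_i,X)=2(d-1)\Big(\tfrac12\Tr(A\nabla_XH)+\Tr A\,\langle\xi,X\rangle+\langle A\xi,X\rangle\Big)\,.
\end{equation}
If $w>0$, then at the points where $k>0$ we have, with $K:=k^{-1}$,
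\begin{equation}\label{divK}
\sum_i(\nabla_{e_i}S)(Ke_i,X)=2(d-1)\,X\log\Rc(v)+\frac{d-1}w\,\langle K\xi,SX\rangle\,.
\end{equation}
If $v$ is admissible, then every vector field $X$ satisfies
\begin{equation}\label{integral}
\int_Mw^{1-d}\,\tr\big(h^\#S\,\nabla X\big)+2(d-1)\int_Mv^q\,X\Rc(v)=0\,.
\end{equation}
\end{lem}
\begin{proof}
The Ricci identity and \eqref{Rring} give
\[
\sum_i(\nabla_{e_i}\nabla^2w)(Ae_i,X)=d\,\Tr(A\nabla_XH)+d\,\Tr A\,\langle\xi,X\rangle+(3d-4)\langle A\xi,X\rangle\,.
\]
Identity \eqref{cod}, applied to $\B w=wg-\frac1{d-2}H$, gives
\[
\sum_i(\nabla_{e_i}H)(Ae_i,X)=\Tr(A\nabla_XH)+(d-2)\big(\langle A\xi,X\rangle-\Tr A\,\langle\xi,X\rangle\big)\,.
\]
Subtracting, we get \eqref{divS}.

Next we differentiate $\log\det k$. By \eqref{k} and \eqref{algebra},
\[
X\log\det k=\Tr K\,\langle\xi,X\rangle+\tfrac12\Tr(K\nabla_XH)+\frac{\langle K\xi,\xi\rangle\langle\xi,X\rangle}{4w^2}-\frac{\langle K\xi,(H+S)X\rangle}{2w}\,.
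\]
Solving \eqref{k} for $H$ and using the second identity in \eqref{algebra}, we find
\[
HK\xi=2\xi-2wK\xi+\frac{\langle K\xi,\xi\rangle}{2w}\,\xi\,.
\]
Substituting this in the previous formula gives
\[
X\log(w\det k)=\tfrac12\Tr(K\nabla_XH)+\Tr K\,\langle\xi,X\rangle+\langle K\xi,X\rangle-\frac{\langle K\xi,SX\rangle}{2w}\,.
\]
Comparing with \eqref{divS} for $A=K$ proves \eqref{divK}.

Finally, $h^\#=w^{d/2}(\det h)K$ is divergence free by Lemma \ref{Codazzi}. In the divergence of $w^{1-d}h^\#SX$, the derivative of $w^{1-d}$ cancels the last term of \eqref{divK}. Since $w^{1-d/2}\det h=v^q\,\Rc(v)$, we are left with
\[
\dv\big(w^{1-d}h^\#SX\big)=w^{1-d}\tr\big(h^\#S\,\nabla X\big)+2(d-1)\,v^q\,X\Rc(v)\,,
\]
and \eqref{integral} follows.
\end{proof}

For $A\in\A$ we have $Ah^\#+h^\#A\in\A$, and therefore
\begin{equation}\label{orth}
\tr(h^\#SA)=\tfrac12\tr\big(S(Ah^\#+h^\#A)\big)=0\,.
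\end{equation}
With $A=g$, \eqref{divS} becomes $\dv S=\frac{d-1}d\,\nabla\big(\Delta w+2d(n+1)w\big)$. Since $\int_M|S|^2=-\int_M\langle\dv S,\xi\rangle$, we conclude that
\begin{equation}\label{eigen}
S=0\iff\Delta w+2d(n+1)\,w\ \text{ is constant}\,.
\end{equation}
The number $2d(n+1)$ is the first non-zero eigenvalue of $-\Delta$ on $\F P^n$. In case (H), a theorem of Alekseevsky--Marchiafava \cite{AM95} and LeBrun \cite{LeB95} states that $8(n+1)$ is an eigenvalue of $-\Delta$ only if $M=\mathbb HP^n$. In case (O) we always have $M=\mathbb OP^2$, because every isometry of $\mathbb OP^2$ has a fixed point. So, for $w=v^{-1/m}$, condition 3 of the theorem is equivalent to $S=0$.

\begin{prop}\label{rigidity}
Let $v$ be admissible with $\Rc(v)=\varrho(v)$, where $\varrho$ is a smooth function with $\varrho'\leq0$. Then $S=0$, and if $\varrho'<0$ then $v$ is constant. Conversely, if $w>0$ and $S=0$, then $v=w^{-m}$ is admissible and $\Rc(v)$ is constant.
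\end{prop}
\begin{proof}
Take $X=\nabla w$ in \eqref{integral}. By \eqref{orth},
\[
\int_Mw^{1-d}\,\tr(Sh^\#S)=2m(d-1)\int_Mv^q\,w^{-m-1}\varrho'(v)\,|\nabla w|^2\,.
\]
The left-hand side is non-negative and the right-hand side is non-positive. So both vanish, which gives the first two claims.

For the converse, $k>0$ at a minimum point of $w$. Let $U$ be the component of $\{k>0\}$ containing this point. By \eqref{divK}, $w\det k$ is a positive constant on $U$. Hence $U$ is closed, and $U=M$.
\end{proof}

This proves the equivalence of conditions 2 and 3. It also proves the last assertion of the theorem, where $\varrho(t)=t^{p-p_*}$.

\medskip
We turn to inequality \eqref{Sobolev}. Put $\E(v):=\int_Mv\det\B v$. The linearization of $v\mapsto\det\B v$ is
\[
\mathcal L\phi=\phi\,\Tr h^\#-\kappa\,\dv(h^\#\nabla\phi)\,.
\]
This operator is self-adjoint and non-negative, and $\mathcal Lv=n\det\B v$ by homogeneity. Therefore
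\begin{equation}\label{energy}
\E'(v)\phi=(n+1)\int_M\phi\,\det\B v\,,\qquad \E''(v)(\phi,\phi)=(n+1)\int_M\phi\,\mathcal L\phi\geq0\,.
\end{equation}
In particular $\E$ is convex on the convex cone of admissible functions.

We record two more properties of admissible functions. At a maximum point of $v$ we have $\B v\geq vg$. Also $(n-\kappa\Delta)v=\tau>0$, and the Green function of $n-\kappa\Delta$ has a positive lower bound. Hence, for some $c_M>0$,
\begin{equation}\label{elementary}
\max v^n\leq\max\det\B v\,,\qquad \min v\geq c_M\int_Mv\,.
\end{equation}

Fix a smooth function $f>0$ on $M$ and a smooth function $\psi>0$ on $(0,\infty)$ with $\psi'>0$, and put $\Psi(t):=\int_0^t\psi$. Let $v_0$ be admissible with $\E(v_0)=1$. By Theorem \ref{main1} with $p=0$ and by scaling, there are admissible functions $v_{j+1}$ and constants $c_j>0$ such that
\begin{equation}\label{iteration}
\det\B v_{j+1}=c_j\,f\,\psi(v_j)\,,\qquad \E(v_{j+1})=1\,.
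\end{equation}

\begin{prop}\label{limit}
The sequence \eqref{iteration} has the following properties.
\begin{enumerate}
\item[(a)] The integrals $\int_Mf\,\Psi(v_j)$ are non-decreasing.
\item[(b)] If $\inf_j\int_Mv_j>0$, then $\inf_j\min v_j>0$ and $\sup_jc_j<\infty$.
\item[(c)] If in addition $\sup_j\max v_j<\infty$, then there are an admissible $v$ and $c>0$ with
\[
\det\B v=c\,f\,\psi(v)\,,\qquad\E(v)=1\,,\qquad\int_Mf\,\Psi(v)\geq\int_Mf\,\Psi(v_0)\,.
\]
\end{enumerate}
\end{prop}
\begin{proof}
By convexity, $0=\E(v_j)-\E(v_{j+1})\geq\E'(v_{j+1})(v_j-v_{j+1})$. By \eqref{energy} this means that $\int_Mf\psi(v_j)(v_{j+1}-v_j)\geq0$. Hence
\begin{equation}\label{monotone}
\int_Mf\big(\Psi(v_{j+1})-\Psi(v_j)\big)\geq\int_Mf\big(\Psi(v_{j+1})-\Psi(v_j)-\psi(v_j)(v_{j+1}-v_j)\big)\geq0\,,
\end{equation}
which is (a). Claim (b) follows from \eqref{elementary} and from the identity
\[
c_j\int_Mv_{j+1}\,f\,\psi(v_j)=1\,.
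\]

In (c), all the $v_j$ take values in one compact subinterval of $(0,\infty)$. The same identity then bounds $c_j$ from below. Let $\Lambda_j:=\max\Tr\B v_j$. By \eqref{traces} and \eqref{interp}, $-\Delta\log(f\psi(v_j))\leq C(1+\Lambda_j)$. So \eqref{trace} gives
\[
\Lambda_{j+1}^{n/(n-1)}\leq C(1+\Lambda_j)\,.
\]
Thus $\Lambda_j$ is bounded. By Proposition \ref{apriori}, the $v_j$ are bounded in $C^{2,\alpha}$ and the $\B v_j$ are uniformly positive.

The middle term of \eqref{monotone} is at least a fixed positive multiple of $\|v_{j+1}-v_j\|^2_{L^2}$, and the integrals in (a) are bounded. Hence $\|v_{j+1}-v_j\|_{L^2}\to0$. Along a subsequence, $v_j$ and $v_{j+1}$ converge in $C^2$ to the same function $v$, and $c_j\to c>0$. The limit has the stated properties, and it is smooth by elliptic regularity.
\end{proof}

Let $v_0$ be any admissible function, scaled so that $\E(v_0)=1$. For $\eta>0$ we apply Proposition \ref{limit} with
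\[
f=1\,,\qquad\psi(t)=\psi_\eta(t):=\frac{t^{p_*}}{1+\eta\,t^{p_*}}\,.
\]
Since $\Psi_\eta(t)\leq t/\eta$, claim (a) gives $\int_Mv_j\geq\eta\int_M\Psi_\eta(v_0)$, so (b) applies. Since $\psi_\eta\leq1/\eta$, the first inequality in \eqref{elementary} bounds $v_j$ from above, so (c) applies.

The resulting function $v$ has $\Rc(v)=c/(1+\eta v^{p_*})$. By Proposition \ref{rigidity} it is constant, and $v=1$ because $\E(v)=1$. Thus $\int_M\Psi_\eta(v_0)\leq\Psi_\eta(1)$. Letting $\eta\to0$ we obtain $\int_Mv_0^q\leq1$, which is \eqref{Sobolev}.

It remains to discuss equality. By \eqref{energy}, the critical points of
\[
Y(v):=\E(v)/\|v\|_{L^q}^{n+1}
\]
are exactly the admissible functions with $\Rc(v)$ constant. Admissibility is an open condition, so condition 1 implies condition 2. Assume condition 3, write $v=w^{-m}$, and let $w_t:=1-t+tw$ for $t\in[0,1]$. Each $w_t$ is positive and has $S=0$. By Proposition \ref{rigidity}, the functions $w_t^{-m}$ form a smooth path of critical points of $Y$. So $Y(v)=Y(1)=1$, which is condition 1. \qed

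\section{Proof of Theorem \ref{main3}}

The case $p<n$ is contained in Theorem \ref{main1}. For the other exponents we need a bound that is stronger than the first one in \eqref{elementary}.

\begin{lem}\label{Linfty}
For every $s>d/2$ there is a constant $C$ such that $\max v^n\leq C\,\|\det\B v\|_{L^s}$ for all admissible $v$.
\end{lem}
\begin{proof}
Let $F=\det\B v$ and $t\geq0$, and let $G$ be a smooth function with $G>(v-t)_+F$. By Theorem \ref{main1} with $p=-1$ there is an admissible $z$ with $z\det\B z=G$.

We claim that $v-t\leq z$. Otherwise $\lambda:=\max\,(v-t)/z>1$. At a maximum point we have $\lambda z=v-t$ and $\lambda\,\B z\leq\B(v-t)\leq\B v$. This gives $\lambda^{n+1}G\leq(v-t)F<G$ there, a contradiction.

By \eqref{Sobolev}, $\|(v-t)_+\|_{L^q}^{n+1}\leq\E(z)=\int_MG$. Letting $G$ tend uniformly to $(v-t)_+F$, we get
\[
\|(v-t)_+\|_{L^q}^{n+1}\leq\int_M(v-t)_+\,F\,.
\]
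Let $\mu(t)$ be the measure of $\{v>t\}$. By the H\"older and Chebyshev inequalities, for $t'>t$,
\[
\mu(t')\leq(t'-t)^{-q}\,\|F\|_{L^s}^{q/n}\,\mu(t)^\beta\,,\qquad\beta:=\frac qn\Big(1-\frac1q-\frac1s\Big)\,.
\]
Since $(n+1)/q=1-2/d$, the assumption $s>d/2$ is equivalent to $\beta>1$. Take $t_i=(1-2^{-i})\,C'\|F\|_{L^s}^{1/n}$ with $C'$ large. As $\mu(0)=1$, induction gives $\mu(t_i)\leq2^{-iq/(\beta-1)}$. Hence $v\leq C'\|F\|_{L^s}^{1/n}$.
\end{proof}

Let $n\leq p<p_*$, and consider the sequence \eqref{iteration} with $\psi(t)=t^p$ and $v_0=1$. By \eqref{Sobolev}, $\|v_j\|_{L^q}\leq1$. By Proposition \ref{limit}(a), the norms $\|v_j\|_{L^{p+1}}$ have a positive lower bound. Since $1<p+1<q$, H\"older's inequality gives $\inf_j\int_Mv_j>0$. So the $c_j$ are bounded, by Proposition \ref{limit}(b).

We have $p_*-2q/d=n$. So we can choose $s>d/2$ such that $\theta:=\frac1n(p-q/s)_+<1$. Lemma \ref{Linfty} and the bound $\|v_j\|_{L^q}\leq1$ yield
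\[
\max v_{j+1}\leq C\,\|v_j^p\|_{L^s}^{1/n}\leq C\,(\max v_j)^\theta\,.
\]
Thus the $v_j$ are uniformly bounded, and Proposition \ref{limit}(c) provides an admissible solution of $\det\B v=cfv^p$. If $p\neq n$, we reach $c=1$ by rescaling $v$.

\medskip
Finally, let $M=\F P^n$ and let $\phi\neq0$ be a first eigenfunction of the Laplacian. By \eqref{eigen}, $\nabla^2\phi\in\A$. Taking $X=\nabla\phi$ in \eqref{integral} and using \eqref{orth}, we find that every admissible $v$ satisfies
\[
\int_Mv^q\,\langle\nabla\Rc(v),\nabla\phi\rangle=0\,.
\]
This is impossible if $\Rc(v)=c\,{\rm e}^\phi$ with $c>0$. So for $p=p_*$ and $f={\rm e}^\phi$ there is no admissible solution. \qed

\end{document}
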